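\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{eg}[equation]{Example}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\one}{\mathbf{1}}
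\newcommand{\Spt}{\mathsf{Spt}}
\newcommand{\Top}{\mathsf{Top}}
\newcommand{\SMP}{\mathsf{SMP}}
\newcommand{\Psh}{\mathsf{Psh}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\fd}{\mathrm{f.d.}}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\Thick}{Thick}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Pair}{Pair}

\begin{document}

\title[Forced Duals]{Forced Duals \protect\\ and \protect\\ A Sharp Universal Property for Genuine Equivariant Spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $\infty$-category obtained from Bredon $G$-spectra by freely adjoining duals to an arbitrary set $S$ of compact objects. The main result determines exactly which compact objects become dualizable: the only obstructions come from the maps $X^H\to X^K$ between fixed points, as seen by Morava $K$-theories. As an application, we show that the construction yields genuine $G$-spectra if and only if, for all $K\subsetneq H$, there is an $X\in S$ for which $X^H\to X^K$ is not a rational equivalence. This contains Campion's theorem, in which $G$ is a compact Lie group and $S$ consists of all representation spheres or all compact objects. We also prove both results for all compact Hausdorff groups, and for proper actions of all Lie groups.
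\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the way dualizability spreads through a symmetric monoidal $\infty$-category. A symmetric monoidal functor which makes some objects dualizable is often forced to do the same for others. Our goal is to say exactly which others, when the domain is an $\infty$-category of Bredon spectra.

\subsection{Motivation: equivariant homotopy theory}

Let $G$ be a compact Lie group, and let $\calB_G$ be the $\infty$-category of \emph{Bredon} (or ``naive'') $G$-spectra, that is, of presheaves of spectra on the orbit category. For a set $S$ of compact objects, let $\D_S\calB_G$ be the universal presentably symmetric monoidal $\infty$-category under $\calB_G$ in which the objects of $S$ are dualizable. Answering a question of Rezk, Campion proved that $\D_S\calB_G$ is the $\infty$-category $G\Spt$ of genuine $G$-spectra when $S$ consists of all representation spheres, or of all compact objects \cite[Corollaries 6.1.5 and 6.1.6]{campion}. Cnossen gives a further account of this theorem, and relates it to twisted ambidexterity \cite[Appendix B]{cnossen}. Two questions are left open:

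\begin{enumerate}
\item For which sets $S$ is $\D_S\calB_G$ the $\infty$-category of genuine $G$-spectra?
\item For general $S$, which compact objects become dualizable in $\D_S\calB_G$? Equivalently, when do two sets give the same $\infty$-category under $\calB_G$?
\end{enumerate}

The earlier work we know of concerns spheres and orbits. Lewis showed that an orbit is dualizable in $G$-spectra indexed on a universe $U$ exactly when it embeds in $U$ \cite{lewis}. For finite groups, Blumberg and Hill constructed stable categories with prescribed Wirthm\"uller isomorphisms \cite{blumberg-hill}, and Kirstein and Kremer studied the inversion of generalized homotopy representations among $G$-spaces with restricted isotropy \cite[Appendix]{kirstein-kremer}. Campion's own argument rests on the twisted-trivial braiding of a representation sphere, a property which a general $G$-complex does not have.

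\subsection{Jumps}

We answer both questions in terms of one invariant. For closed subgroups $K\subseteq H$, define the \emph{jump} of a compact Bredon spectrum $X$ to be the finite spectrum
\[ \partial^H_K X=\cof(X^H\to X^K). \]
Say that $S$ \emph{separates subgroups} if for every proper inclusion $K\subsetneq H$ there is an $X\in S$ with $H_*(\partial^H_KX;\Q)\neq0$.

\begin{introthm}[Corollary \ref{cor:main}]\label{thm:A}
The functor $\calB_G\to G\Spt$ exhibits $G\Spt$ as $\D_S\calB_G$ if and only if $S$ separates subgroups.
\end{introthm}

\begin{introthm}[Theorem \ref{thm:criterion} and Example \ref{eg:orbit}]\label{thm:B}
A compact Bredon $G$-spectrum $Y$ becomes dualizable in $\D_S\calB_G$ if and only if, for all $K\subseteq H$, the spectrum $\partial^H_KY$ lies in the thick subcategory generated by $\{\partial^H_KX : X\in S\}$.
\end{introthm}

By the thick subcategory theorem, the condition in Theorem \ref{thm:B} says that $Y^H\to Y^K$ is a $K(n)$-equivalence whenever all the maps $X^H\to X^K$ are, at each prime and each height. Neither the actions of the Weyl groups nor any equivariant attaching maps play a role.

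Representation spheres separate subgroups, so Theorem \ref{thm:A} contains Campion's theorem. It also shows, for example, that for finite $G$ it is enough to dualize any one finite $G$-complex $X$ with $\chi(X^H)\ne\chi(X^K)$ for all $K\subsetneq H$. Theorem \ref{thm:B} shows that many theories lie between the Bredon and genuine ones. For $G=C_p$, they correspond exactly to the thick subcategories of finite spectra (Corollary \ref{cor:cp}).

The obstructions in Theorem \ref{thm:B} are easy to explain. The functor $X\mapsto(X^H\to X^K)$ is symmetric monoidal, and a dualizable object of an arrow category is an invertible arrow. The work is to show that there are no others. By induction on $G$, the failure of $Y$ to be dualizable may be assumed to be concentrated at $G$ itself. There it is measured by objects of the form
\[ \widetilde{E}\mathcal P\wedge[A,\,B\wedge Z],\qquad Z=Y/Y^G, \]
where $\mathcal P$ is the family of proper subgroups and $[-,-]$ is the internal hom. These are relatives of the generalized Tate constructions of \cite{greenlees-may}. The dualizable objects do not form an ideal, but the objects $Z$ for which all these Tate constructions vanish do. Membership in that ideal can then be checked one subgroup at a time.

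\subsection{Variations}

Theorem \ref{thm:A} has finitary versions, parallel to those in \cite{campion}; see Corollary \ref{cor:main}. The proof of Theorem \ref{thm:B} uses no representations and no Atiyah duality, and we give it for presheaves on any \emph{admissible} $\infty$-category (Definition \ref{def:adm}). We can also enlarge the class of groups.

\begin{introthm}[Theorems \ref{thm:hausdorff} and \ref{thm:proper}]\label{thm:C}
Theorems \ref{thm:A} and \ref{thm:B} hold for every compact Hausdorff group $G$. They also hold for every Lie group $G$, if $G\Spt$ denotes proper $G$-spectra, subgroups are taken to be compact, and objects are required to be compact after restriction to each compact subgroup.
\end{introthm}

For proper $G$-spectra, Cnossen \cite{cnossen} has a universal property among parametrized $\infty$-categories, and an unparametrized one by inversion of sphere bundles when there are enough equivariant vector bundles. Theorem \ref{thm:C} needs no hypothesis on the Lie group. It shows that Campion's theorem extends to all linear Lie groups, such as $\mathrm{SL}_n(\mathbb Z)$, and that it fails for a certain extension of $\mathbb Z$ by a torus.

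We work stably throughout, and say nothing about the unstable factors found in \cite{campion}. For general $G$ we also do not determine which families of thick subcategories arise from sets $S$.

\subsection{Overview}

Section \ref{sec:prelim} collects standard facts on duals, thick subcategories and base change. Section \ref{sec:jumps} proves the dualizability criterion for admissible $\infty$-categories. Section \ref{sec:app} applies it to equivariant homotopy theory.

\section[Infinity-Categorical Preliminaries]{$\infty$-Categorical Preliminaries}\label{sec:prelim}

In this section we fix notation and state the general results we will use. None of them is new. We write $\SMP$ for the $\infty$-category of presentably symmetric monoidal $\infty$-categories and symmetric monoidal left adjoints. Monoidal products are written $\wedge$, units $\one$, and internal homs $[-,-]$.

\subsection{Duals}

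\begin{Def}
Let $\calC\in\SMP$ be stable, and let $A,B,C\in\calC$. The \emph{defect} $\delta_C(A,B)$ is the cofiber of the canonical map $[A,B]\wedge C\to[A,B\wedge C]$.
\end{Def}

\begin{lem}\label{lem:defect}
An object $C$ is dualizable if and only if $\delta_C(A,B)=0$ for all $A$ and $B$. In particular, the dualizable objects form a thick subcategory.
\end{lem}
\begin{proof}
If $C$ is dualizable then the canonical map is invertible, and its invertibility for $A=C$, $B=\one$ implies dualizability; see \cite[III.1]{lms}. The second statement holds because $\delta_C(A,B)$ is exact in $C$.
\end{proof}

\begin{lem}\label{lem:arrow}
Give $\Fun(\Delta^1,\calC)$ the pointwise monoidal structure. An object $u:A\to B$ is dualizable if and only if $A$ is dualizable and $u$ is an equivalence.
\end{lem}
\begin{proof}
Source and target are symmetric monoidal functors, and $u$ is a component of a monoidal transformation between them. Such a transformation is invertible at every dualizable object. Conversely, the constant diagram functor is symmetric monoidal, so it preserves dualizable objects.
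\end{proof}

\begin{notation}\label{not:free}
Let $\calB\in\SMP$, and let $S$ be a set of objects of $\calB$. There is a morphism $\calB\to\D_S\calB$ such that, for every $\calC$, the map $\SMP(\D_S\calB,\calC)\to\SMP(\calB,\calC)$ is the inclusion of those components on which the objects of $S$ become dualizable. This is a consequence of the $1$-dimensional cobordism hypothesis \cite[\S4.2.1]{campion}. We write $\calB\to\calB[S^{-1}]$ for the morphism with the same property for invertibility.
\end{notation}

\subsection{Thick subcategories}

We write $\Thick(\calX)$ and $\Loc(\calX)$ for the thick and localizing subcategories generated by a set of objects $\calX$.

\begin{thm}[{\cite[Lemma 2.2]{neeman}}]\label{thm:neeman}
Let $\calX$ be a set of compact objects of a compactly generated stable $\infty$-category. Every compact object which lies in $\Loc(\calX)$ lies in $\Thick(\calX)$.
\end{thm}

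\begin{thm}[{\cite{hopkins-smith}; see \cite[Corollary 9.5]{balmer} for the integral form}]\label{thm:hs}
Let $\calX$ be a set of finite spectra. A finite spectrum lies in $\Thick(\calX)$ if and only if it is acyclic for each Morava $K$-theory $K(n)$, at any prime and with $0\le n\le\infty$, for which all objects of $\calX$ are acyclic. Moreover, $\Thick(\calX)=\Spt^\fin$ if and only if some object of $\calX$ has nonzero rational homology.
\end{thm}

\subsection{Presheaves and base change}

\begin{notation}
For a small $\infty$-category $T$, let $\calB_T=\Fun(T^\op,\Spt)$, with the pointwise smash product. It is generated by the compact objects $h_t=\Sigma^\infty_+T(-,t)$. We regard spectra as constant presheaves. For $t\in T$, we abbreviate $\calB_{T_{/t}}$ to $\calB_t$, and write $t^*:\calB_T\to\calB_t$ for restriction.

Given $F:\calB_T\to\calC$ in $\SMP$, let $\calC_t=\calC\otimes_{\calB_T}\calB_t$ be the pushout in $\SMP$, with structure maps $t^*:\calC\to\calC_t$ and $F_t:\calB_t\to\calC_t$. Both $\calC$ and $\calC_t$ are automatically stable. For $f:s\to t$ we have $(T_{/t})_{/f}\simeq T_{/s}$, and hence $(\calC_t)_f\simeq\calC_s$ under $\calC$.
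\end{notation}

\begin{lem}\label{lem:base}
Let $F:\calB_T\to\calC$ be a morphism of $\SMP$.
\begin{enumerate}
\item The functor $t^*:\calC\to\calC_t$ has a left adjoint $t_!$, with $t_!F_t\simeq Ft_!$, and the projection map $t_!(D\wedge t^*A)\to t_!D\wedge A$ is an equivalence. In particular, $t_!t^*A\simeq F(h_t)\wedge A$.
\item The functor $t^*$ preserves internal homs.
\item The functor $\calC\to\varprojlim_{t\in T^\op}\calC_t$ is an equivalence.
\end{enumerate}
\end{lem}
\begin{proof}
This is part of the construction in \cite[Theorem C]{martini-wolf}, and we recall the argument. Let $\Psh(T)$ denote presheaves of spaces, so that $\calC_t=\calC\otimes_{\Psh(T)}\Psh(T)_{/t}$. The pullback functor $\Psh(T)\to\Psh(T)_{/t}$ preserves colimits, and its left adjoint, the forgetful functor, satisfies the projection formula. They therefore form an adjunction of presentable $\Psh(T)$-modules. Tensoring with $\calC$ gives an adjunction of $\calC$-modules, natural in $\calC$. This proves (1), and (2) follows from the projection formula by taking right adjoints in the variable $D$.

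By descent, $\Psh(T)$ is the limit of its slices $\Psh(T)_{/t}$ along the pullback functors. So it is their colimit, in presentable $\Psh(T)$-modules, along the forgetful functors. Tensoring with $\calC$ preserves this colimit, and passing back to right adjoints gives (3).
\end{proof}

\begin{cor}\label{cor:local}
Let $C\in\calC$. If $t^*C$ is dualizable, then $F(h_t)\wedge\delta_C(A,B)=0$ for all $A,B\in\calC$. If $t^*C$ is dualizable for every $t$, then $C$ is dualizable.
\end{cor}
\begin{proof}
By Lemmas \ref{lem:base} and \ref{lem:defect},
\[ F(h_t)\wedge\delta_C(A,B)\simeq t_!t^*\delta_C(A,B)\simeq t_!\delta_{t^*C}(t^*A,t^*B)=0. \]
The second statement follows because $\one\in\Loc(h_t:t\in T)$.
\end{proof}

\section{Duals and Jumps}\label{sec:jumps}

In this section we prove the dualizability criterion. Section \ref{sec:adm} isolates the two properties of orbit categories which we need. The criterion is stated in Section \ref{sec:criterion} and proved in Section \ref{sec:proof}. Section \ref{sec:inv} compares adjoining duals with adjoining inverses.

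\subsection{Admissible categories}\label{sec:adm}

\begin{Def}\label{def:adm}
A small $\infty$-category $T$ is \emph{admissible} if:
\begin{enumerate}[label=(A\arabic*)]
\item there is no infinite sequence $\cdots\to t_2\to t_1\to t_0$ of non-invertible morphisms;
\item for every $s\to t$, the restriction functor $\calB_t\to\calB_s$ preserves compact objects.
\end{enumerate}
An object $X\in\calB_T$ is \emph{slicewise compact} if $t^*X\in\calB_t$ is compact for every $t$.
\end{Def}

Slices of an admissible $\infty$-category are admissible. If $T$ is admissible and has a terminal object, then slicewise compact is the same as compact. By (A1), when proving a statement about all $t\in T$, we may assume it for every $s$ which admits a non-invertible morphism to $t$. We call this \emph{induction on $t$}.

\begin{eg}\label{eg:orbit}
Let $G$ be a Lie group, and let $\calO_G$ be the $\infty$-category of orbits $G/H$ with $H$ compact. Write $\calB_G=\calB_{\calO_G}$ and $X^H=X(G/H)$. Every morphism of $\calO_G$ is isomorphic to a projection $G/K\to G/H$ with $K\subseteq H$. Passing to a proper closed subgroup of $H$ lowers $(\dim H,|\pi_0H|)$ lexicographically, so (A1) holds. The slice of $\calO_G$ over $G/H$ is $\calO_H$. Each orbit $H/L$ is a closed smooth $K$-manifold, hence a finite $K$-CW complex \cite{illman}, so (A2) holds. Thus $\calO_G$ is admissible.
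\end{eg}

For the rest of Section \ref{sec:jumps}, $T$ is admissible.

\begin{lem}\label{lem:sieve}
The non-terminal objects of $T_{/t}$ form a sieve. If $X$ is slicewise compact, then each $X(t)$ is a finite spectrum.
\end{lem}
\begin{proof}
By (A1), every endomorphism in $T$ is invertible. Suppose that a composite $fg$ is invertible. Then $f$ has a right inverse. It also has a left inverse, because the endomorphism $g(fg)^{-1}f$ is invertible. So $f$ is invertible, which proves the first statement. It follows that evaluation at the terminal object of $T_{/t}$ carries each generator $h_f$ to $\bbS$ or to $0$. Hence it carries compact objects to finite spectra.
\end{proof}

\begin{Def}
Let $P_t\in\calB_t$ be $\Sigma^\infty_+$ of the sieve of non-terminal objects, and form the cofiber sequence
\[ P_t\to\one\to E_t. \]
Thus $E_t$ has value $\bbS$ at the terminal object and $0$ elsewhere. Put $e_t=t_!E_t\in\calB_T$.
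\end{Def}

For an orbit category this is the isotropy separation sequence, and the next lemma is a form of the untwisting and induction arguments of \cite[\S6.2]{campion}.

\begin{lem}\label{lem:strata}
\begin{enumerate}
\item $P_t$ lies in the localizing subcategory of $\calB_t$ generated by the $h_f$ with $f:s\to t$ non-invertible.
\item $\Loc(e_t:t\in T)=\calB_T$.
\item For every $Z\in\calB_T$ we have $E_t\wedge t^*Z\simeq E_t\wedge Z(t)$ and $e_t\wedge Z\simeq e_t\wedge Z(t)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1): Let $P'\to P_t$ be the coreflection into this localizing subcategory. It is an equivalence at each non-invertible $f$, because $h_f$ corepresents evaluation at $f$. Both sides vanish at the terminal object, by Lemma \ref{lem:sieve}.

(2): There is a cofiber sequence $t_!P_t\to h_t\to e_t$, and $t_!h_f=h_s$ for $f:s\to t$. By (1) and induction on $t$, every $h_t$ lies in $\Loc(e_s:s\in T)$.

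(3): There is a canonical map $Z(t)\to t^*Z$ in $\calB_t$. It is an equivalence at the terminal object, and so it becomes an equivalence after smashing with $E_t$. Now apply $t_!$ and the projection formula.
\end{proof}

The following is an elementary Bredon counterpart to the detection of thick ideals of genuine $G$-spectra by geometric fixed points \cite{balmer-sanders,bgh}. Compare also \cite{xu} for finite EI categories.

\begin{prop}\label{prop:ideal}
Suppose that $T$ has a terminal object. Let $\calX$ be a set of compact objects of $\calB_T$, and let $Y$ be compact. If $Y(t)\in\Thick(X(t):X\in\calX)$ for every $t$, then
\[ Y\in\Thick(h_t\wedge X: t\in T,\ X\in\calX). \]
\end{prop}
\begin{proof}
Let $\calL=\Loc(h_t\wedge X:t\in T,\ X\in\calX)$. Since the $h_t$ generate $\calB_T$, the subcategory $\calL$ contains $Z\wedge X$ for all $Z\in\calB_T$ and $X\in\calX$. In particular it contains $e_t\wedge X\simeq e_t\wedge X(t)$. The spectra $A$ with $e_t\wedge A\in\calL$ form a thick subcategory, so $\calL$ contains $e_t\wedge Y(t)\simeq e_t\wedge Y$ for every $t$. By Lemma \ref{lem:strata}(2), it contains $\one\wedge Y=Y$.

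The functor $t^*$ preserves compact objects by (A2), and $t_!$ does so because $t^*$ preserves colimits. Hence each $h_t\wedge X\simeq t_!t^*X$ is compact, and Theorem \ref{thm:neeman} applies.
\end{proof}

\subsection{The dualizability criterion}\label{sec:criterion}

\begin{Def}
The \emph{jump} of $X\in\calB_T$ along $f:s\to t$ is the spectrum $\partial_fX=\cof(X(t)\to X(s))$. For a set $S$ of slicewise compact objects, put
\[ J_S(f)=\Thick(\partial_fX:X\in S)\subseteq\Spt^\fin. \]
When $f$ is the projection $G/K\to G/H$, we write $\partial^H_KX$ and $J_S(K,H)$.
\end{Def}

\begin{thm}\label{thm:criterion}
Let $T$ be admissible, let $S$ be a set of slicewise compact objects of $\calB_T$, and let $Y$ be slicewise compact. The following are equivalent:
\begin{enumerate}
\item The image of $Y$ in $\D_S\calB_T$ is dualizable.
\item For every morphism $f$ of $T$, we have $\partial_fY\in J_S(f)$.
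\item For every morphism $f$ of $T$, every prime and every $0\le n\le\infty$, if $X(f)$ is a $K(n)$-equivalence for all $X\in S$, then so is $Y(f)$.
\end{enumerate}
\end{thm}

We postpone the proof to Section \ref{sec:proof}, and first record that $J_S$ is a complete invariant of $\D_S\calB_T$.

\begin{cor}\label{cor:compare}
Let $S$ and $S'$ be sets of slicewise compact objects. There is a morphism $\D_{S'}\calB_T\to\D_S\calB_T$ under $\calB_T$ if and only if $J_{S'}(f)\subseteq J_S(f)$ for all $f$. It is then unique, and it is an equivalence if and only if $J_{S'}=J_S$.
\end{cor}
\begin{proof}
The space of such morphisms is contractible if the objects of $S'$ are dualizable in $\D_S\calB_T$, and is empty otherwise. Apply Theorem \ref{thm:criterion}. If there are morphisms in both directions, then they are mutually inverse by uniqueness.
\end{proof}

\subsection{The proof of Theorem \ref{thm:criterion}}\label{sec:proof}

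We begin with the obstructions, and then turn to the inductive step which shows that they are the only ones.

\begin{lem}\label{lem:test}
Let $f:s\to t$ be a morphism of $T$, and let $J\subseteq\Spt^\fin$ be thick. Write $L:\Spt\to\Spt/\Loc(J)$ for the localization. Then
\[ R_{f,J}:\calB_T\to\Fun(\Delta^1,\Spt/\Loc(J)),\qquad Z\mapsto\big(LZ(t)\to LZ(s)\big) \]
is a morphism of $\SMP$. It carries a slicewise compact object $Z$ to a dualizable object if and only if $\partial_fZ\in J$.
\end{lem}
\begin{proof}
Every localizing subcategory of $\Spt$ is an ideal, so $L$ is a morphism of $\SMP$. So is restriction along $f$. The object $LZ(t)$ is dualizable by Lemma \ref{lem:sieve}. By Lemma \ref{lem:arrow}, $R_{f,J}Z$ is therefore dualizable exactly when the finite spectrum $\partial_fZ$ lies in $\Loc(J)$. By Theorem \ref{thm:neeman}, this means that it lies in $J$.
\end{proof}

\begin{prop}\label{prop:step}
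Suppose that $T$ has a terminal object $*$. Let $F:\calB_T\to\calC$ be a morphism of $\SMP$, let $S$ be a set of compact objects which $F$ makes dualizable, and let $Y$ be compact. Assume that
\begin{enumerate}[label=(\alph*)]
\item $s^*FY\in\calC_s$ is dualizable for every non-terminal $s\in T$;
\item $\partial_fY\in J_S(f)$ for every $f:s\to *$.
\end{enumerate}
Then $FY$ is dualizable.
\end{prop}
\begin{proof}
Identify $T_{/*}$ with $T$, and write $P=P_*$ and $E=E_*$. For compact $Z$, let $\overline Z$ be the cofiber of the canonical map $Z(*)\to Z$. The spectrum $Z(*)$ is finite and $\one=h_*$ is compact, so the constant presheaf $Z(*)$ is compact and dualizable. Hence $\overline Z$ is compact, and any morphism of $\SMP$ makes $Z$ dualizable if and only if it makes $\overline Z$ dualizable. Moreover $\overline Z(s)=\partial_{s\to*}Z$. In particular $\overline Z(*)=0$, so $E\wedge\overline Z=0$.

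\textbf{Step 1:} Let $\calN\subseteq\calB_T$ be the full subcategory of objects $W$ such that
\[ FE\wedge[A,B\wedge FW]=0\qquad\text{for all }A,B\in\calC. \]
This expression is exact in $W$, so $\calN$ is thick. If $W\in\calN$ and $W'$ is arbitrary, then replacing $B$ by $B\wedge FW'$ shows that $W'\wedge W\in\calN$. So $\calN$ is a thick ideal.

\textbf{Step 2:} For compact $Z$ we have $FE\wedge[A,B]\wedge F\overline Z=0$, because $E\wedge\overline Z=0$. By the definition of the defect,
\begin{equation}\label{eq:tate}
FE\wedge\delta_{F\overline Z}(A,B)\simeq FE\wedge[A,B\wedge F\overline Z].
\end{equation}
If $Z=X$ belongs to $S$, then $F\overline X$ is dualizable and the left side vanishes. Thus $\overline X\in\calN$.

\textbf{Step 3:} Hypothesis (b) says that $\overline Y(s)\in\Thick(\overline X(s):X\in S)$ for every $s$. By Proposition \ref{prop:ideal} and the first two steps, $\overline Y\in\calN$. Taking $Z=Y$ in \eqref{eq:tate}, we find that $FE\wedge\delta_{F\overline Y}(A,B)=0$ for all $A$ and $B$.

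\textbf{Step 4:} By (a), $s^*F\overline Y$ is dualizable for non-terminal $s$. For such $s$ we have $F(h_s)\wedge\delta_{F\overline Y}(A,B)=0$ by Corollary \ref{cor:local}. By Lemma \ref{lem:strata}(1), $FP\wedge\delta_{F\overline Y}(A,B)=0$.

The cofiber sequence $FP\to\one\to FE$ now shows that $\delta_{F\overline Y}(A,B)=0$. So $F\overline Y$ is dualizable by Lemma \ref{lem:defect}, and therefore so is $FY$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
The equivalence of (2) and (3) is Theorem \ref{thm:hs}.

$(1)\Rightarrow(2)$: Fix $f$, and put $J=J_S(f)$. By Lemma \ref{lem:test}, $R_{f,J}$ makes the objects of $S$ dualizable, so it factors through $\D_S\calB_T$. It therefore makes $Y$ dualizable. By the same lemma, $\partial_fY\in J$.

$(2)\Rightarrow(1)$: Let $F:\calB_T\to\calC=\D_S\calB_T$ be the canonical functor. We show by induction on $t$ that $t^*FY=F_tt^*Y$ is dualizable. Apply Proposition \ref{prop:step} to the admissible $\infty$-category $T_{/t}$, the functor $F_t$, the set $t^*S$ and the object $t^*Y$. These objects are compact, and $F_tt^*X=t^*FX$ is dualizable for $X\in S$. A non-terminal object of $T_{/t}$ is a non-invertible morphism $f:s\to t$, and $(\calC_t)_f\simeq\calC_s$. So (a) is the inductive hypothesis. Hypothesis (b) is (2) for the morphisms with target $t$. This completes the induction, and $FY$ is dualizable by Corollary \ref{cor:local}.
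\end{proof}

\subsection{Inverses}\label{sec:inv}

In this subsection we adapt the familiar argument that a dualizable $G$-spectrum with invertible geometric fixed points is invertible; see \cite{flm} and \cite[Appendix]{kirstein-kremer}.

\begin{prop}\label{prop:invert}
Let $S$ be a set of objects of $\calB_T$ all of whose values are invertible spectra. Then $\D_S\calB_T\simeq\calB_T[S^{-1}]$ under $\calB_T$.
\end{prop}
\begin{proof}
Invertible objects are dualizable. Conversely, let $X\in S$, and let $F:\calB_T\to\calC$ be a morphism of $\SMP$ with $FX$ dualizable. We must show that the cofiber $Q$ of the evaluation map $(FX)^\vee\wedge FX\to\one$ vanishes.

The map $\one\to E_t$ becomes an equivalence after smashing with $E_t$. So smashing with $F_tE_t$ is a symmetric monoidal localization of $\calC_t$ \cite[\S4.8.2]{ha}. Let $\Phi^t$ be the composite of $t^*$ with this localization. By Lemma \ref{lem:strata}(3), $\Phi^tFX$ is the image of the spectrum $X(t)$ under a symmetric monoidal functor, and so it is invertible. As $\Phi^t$ preserves duality data, $\Phi^tQ=0$. Thus
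\[ F(e_t)\wedge Q\simeq t_!(F_tE_t\wedge t^*Q)=0 \]
for every $t$, and $Q=0$ by Lemma \ref{lem:strata}(2).
\end{proof}

\section{Application to Equivariant Homotopy Theory}\label{sec:app}

In this section we specialize to orbit categories. We first characterize the sets which produce genuine $G$-spectra for a compact Lie group, and then look at the other sets. The last two subsections treat larger classes of groups. Subgroups are always closed.

\subsection{Compact Lie groups}

Let $G$ be a compact Lie group. Then $\calB_G$ is the stabilization of the $\infty$-category $G\Top_*$ of pointed $G$-spaces. A morphism of $\SMP$ out of $\calB_G$ is thus the same as one out of $G\Top_*$ with stable target, and we do not distinguish in notation between a pointed $G$-space and its image in $\calB_G$. We use the theorem that $\Sigma^\infty_G:\calB_G\to G\Spt$ is the universal morphism of $\SMP$ inverting all representation spheres \cite[Corollary C.7]{gepner-meier}.

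Let $G\Spt^\fin$ be the smallest full stable subcategory of $G\Spt$ containing the orbits. It has duals for all objects \cite[Lemma 6.1.3]{campion}; we need this only for the finitary statements (4) and (5) below. The superscript $\fd$ denotes the idempotent completion of the finite objects.

\begin{lem}\label{lem:reps}
For $K\subsetneq H\subseteq G$ there is a finite-dimensional real $G$-representation $V$ with $V^H\ne V^K$. Hence the representation spheres separate subgroups.
\end{lem}
\begin{proof}
Otherwise the Peter--Weyl theorem would give $L^2(G/H)=L^2(G/K)$ inside $L^2(G)$, forcing $K=H$. For such a $V$, the spheres $S^{V^H}$ and $S^{V^K}$ have different dimensions, so they are not rationally equivalent.
\end{proof}

\begin{cor}\label{cor:main}
Let $G$ be a compact Lie group, and let $S$ be a set of compact objects of $\calB_G$. The following are equivalent:
\begin{enumerate}
\item $S$ separates subgroups.
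\item Every compact object of $\calB_G$ becomes dualizable in $\D_S\calB_G$.
\item The functor $\Sigma^\infty_G$ exhibits $G\Spt$ as $\D_S\calB_G$.
\end{enumerate}
If $S$ consists of finite pointed $G$-complexes, they are also equivalent to each of the following:
\begin{enumerate}[resume]
\item $G\Top_*^\fin\to G\Spt^\fin$ is initial among right exact symmetric monoidal functors which have small stable target and make the objects of $S$ dualizable.
\item $G\Top_*^\fd\to G\Spt^\fd$ is initial among right exact symmetric monoidal functors which have small, idempotent-complete, stable target and make the objects of $S$ dualizable.
\end{enumerate}
If $X^H$ is an invertible spectrum for all $X\in S$ and all $H$, then (1)--(3) are also equivalent to:
\begin{enumerate}[resume]
\item The functor $\Sigma^\infty_G$ exhibits $G\Spt$ as $\calB_G[S^{-1}]$.
\end{enumerate}
\end{cor}
\begin{proof}
By Theorem \ref{thm:hs}, (1) says that $J_S(K,H)=\Spt^\fin$ for all $K\subsetneq H$. All jumps vanish when $K=H$. So (1) implies (2) by Theorem \ref{thm:criterion}. For $K\subsetneq H$ the space $(G/K)^H$ is empty, and so
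\begin{equation}\label{eq:orbit}
\partial^H_K(G/K_+)\simeq\Sigma^\infty_+(N_GK/K).
\end{equation}
This has nonzero rational homology, so (2) implies (1) by the same theorem.

Let $S_0$ be the set of representation spheres. Proposition \ref{prop:invert} gives $G\Spt\simeq\calB_G[S_0^{-1}]\simeq\D_{S_0}\calB_G$. By Corollary \ref{cor:compare}, (3) holds exactly when $J_S=J_{S_0}$. By Lemma \ref{lem:reps}, this is (1). The equivalence of (3) and (6) is Proposition \ref{prop:invert}.

Assume (3), and let $\calC$ be a small stable symmetric monoidal $\infty$-category, with $\wedge$ exact in each variable. Right exact symmetric monoidal functors $G\Top^\fin_*\to\calC$ are the same as morphisms $\calB_G\to\Ind(\calC)$ of $\SMP$ which carry the orbits into $\calC$. The same holds with $G\Spt^\fin$ and $G\Spt$ in place of $G\Top_*^\fin$ and $\calB_G$. By (3), restriction therefore identifies functors out of $G\Spt^\fin$ with those functors out of $G\Top^\fin_*$ which make $S$ dualizable in $\Ind(\calC)$. The duals then lie in $\calC$, because $G\Spt^\fin$ has duals. This proves (4), and (5) follows by idempotent completion.

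Finally, suppose that $S$ fails to separate $K\subsetneq H$. Consider $Z\mapsto(Z^H\to Z^K)$, with values in arrows of compact rational spectra. By Lemma \ref{lem:arrow} it makes $S$ dualizable, and by \eqref{eq:orbit} it does not make $G/K_+$ dualizable. So it factors through neither $G\Spt^\fin$ nor $G\Spt^\fd$, and both (4) and (5) fail.
\end{proof}

\begin{eg}
If $G$ is finite, then any finite $G$-complex $X$ with $\chi(X^H)\neq\chi(X^K)$ for all $K\subsetneq H$ gives $\D_{\{X_+\}}\calB_G\simeq G\Spt$. The disjoint union of all the orbits is one such complex.

If $G$ is infinite, then no finite set $S$ suffices. Indeed, $G$ contains a circle $H$. For a compact object $X$ of $\calB_H$ we have $\partial^H_{C_p}X=0$ for all but finitely many primes $p$, since this condition defines a thick subcategory containing the orbits.
\end{eg}

\begin{eg}
Let $S=\{(M_i)_+\}$, where the $M_i$ are closed $G$-manifolds with invariant almost complex structures. All fixed sets are closed orientable manifolds. If a component of $M_i^K$ is not contained in $M_i^H$, then it meets $M_i^H$ in smaller dimension, so its fundamental class does not come from $M_i^H$. Thus $S$ separates subgroups exactly when, for all $K\subsetneq H$, some point of some $M_i$ is fixed by $K$ but not by $H$. In other words, $\D_S\calB_G$ is $G\Spt$ if and only if every proper subgroup of $G$ is an intersection of stabilizers of points of the $M_i$.
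\end{eg}

\subsection{Between Bredon and genuine spectra}

In this subsection $G$ is still a compact Lie group, and we consider sets which need not separate subgroups. For a $G$-universe $U$, let $G\Spt_U$ be obtained from $\calB_G$ by inverting $S^V$ for all finite-dimensional $V\subset U$. The following extends Lewis's criterion \cite{lewis} from orbits to all compact objects.

\begin{cor}
A compact object $Y\in\calB_G$ becomes dualizable in $G\Spt_U$ if and only if $Y^H\to Y^K$ is an equivalence of spectra whenever $K\subseteq H$ and $U^H=U^K$.
\end{cor}
\begin{proof}
By Proposition \ref{prop:invert}, $G\Spt_U\simeq\D_S\calB_G$ with $S=\{S^V:V\subset U\}$. Here $J_S(K,H)$ is zero if $U^H=U^K$, and is $\Spt^\fin$ otherwise. Apply Theorem \ref{thm:criterion}.
\end{proof}

Universes thus see only the two trivial thick subcategories. All the others occur as well.

\begin{cor}\label{cor:cp}
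Let $G$ be nontrivial. For a thick subcategory $J\subseteq\Spt^\fin$, put $S(J)=\{G_+\wedge A:A\in J\}$. The $\infty$-categories $\D_{S(J)}\calB_G$ are pairwise inequivalent under $\calB_G$; in particular there are uncountably many. If $G=C_p$, then for every set $S$ of compact objects, $\D_S\calB_G$ is equivalent under $\calB_G$ to exactly one of them.
\end{cor}
\begin{proof}
Write $1$ for the trivial subgroup. The spectrum $\partial^G_1(G_+\wedge A)=\Sigma^\infty_+G\wedge A$ lies in $\Thick(A)$ and has $A$ as a retract. So $J_{S(J)}(1,G)=J$. When $G=C_p$, the inclusion $1\subset G$ is the only proper one. Apply Corollary \ref{cor:compare}.
\end{proof}

\begin{eg}
Let $G=C_4$ act on $X=\mathbb{RP}^2$ by rotation about an axis. The fixed sets of $C_4$, $C_2$ and $1$ are
\[ \mathrm{pt}\subset\mathrm{pt}\amalg\mathbb{RP}^1\subset\mathbb{RP}^2. \]
Neither inclusion is a rational homology equivalence, but the composite is. So in Corollary \ref{cor:main} it is not enough to test pairs in which $K$ is maximal in $H$. Moreover, the jumps of $G_+$ and $(G/C_2)_+$ along $1\subset G$ are rationally nonzero. Thus $X_+$ is dualizable in $\D_{\{X_+\}}\calB_G$, although no orbit other than $G/G$ is.
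\end{eg}

\subsection{Compact Hausdorff groups}

Let $G$ be a compact Hausdorff group, for instance a profinite group. We define
\[ \calB_G=\varinjlim_N\calB_{G/N},\qquad G\Spt=\varinjlim_N\,(G/N)\Spt. \]
The colimits are taken in $\SMP$ along inflation, over the normal subgroups $N$ for which $G/N$ is a Lie group. They are filtered, and inflation preserves compact objects, so every compact object of $\calB_G$ is inflated from a compact object of some $\calB_{G/N}$. Fixed points, and the inclusions between them, commute with inflation. So each pair $K\subseteq H$ gives a morphism $Z\mapsto(Z^H\to Z^K)$ of $\SMP$ from $\calB_G$ to $\Fun(\Delta^1,\Spt)$, where $Z^H=Z^{HN/N}$ for $Z\in\calB_{G/N}$. Jumps, $J_S(K,H)$ and separation are defined as before.

The subgroups of $G$ need not satisfy the descending chain condition, and we replace it by compactness. Let $\Pair(G)$ be the set of pairs of subgroups $K\subseteq H$. It is closed in the square of the Vietoris space of closed subsets of $G$, and so it is compact. The maps $\Pair(G)\to\Pair(G/N)$ are continuous. The next lemma is a version for pairs of a standard property of the space of subgroups; compare \cite{bgh}.

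\begin{lem}\label{lem:constant}
For compact $X\in\calB_G$, the homotopy type of $\partial^H_KX$ is a locally constant function on $\Pair(G)$.
\end{lem}
\begin{proof}
We may assume that $G$ is a Lie group. The topology is then given by the Hausdorff distance for a bi-invariant metric. Suppose that $(K_i,H_i)\to(K,H)$. We must show that $\partial^{H_i}_{K_i}X\simeq\partial^H_KX$ for large $i$.

By the Montgomery--Zippin theorem \cite[II.5.6]{bredon}, there are elements $g_i\to1$ of $G$ with $g_iH_ig_i^{-1}\subseteq H$ for large $i$. Conjugating a pair does not change its jump, so we may assume that $H_i\subseteq H$. Applying the same theorem inside $H$, we may also assume that $K_i\subseteq K$. We then have a map of arrows from $X^H\to X^K$ to $X^{H_i}\to X^{K_i}$.

The objects $Z\in\calB_H$ such that $Z^H\to Z^{H_i}$ is an equivalence for large $i$ form a thick subcategory, which contains $H/H_+$. It also contains $H/L_+$ for $L\subsetneq H$: all $H$-conjugates of $L$ are at the same positive distance from $H$, so for large $i$ none of them contains $H_i$. Hence $X^H\to X^{H_i}$ is an equivalence for large $i$. The same argument applies to $X^K\to X^{K_i}$.
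\end{proof}

\begin{thm}\label{thm:hausdorff}
Let $G$ be a compact Hausdorff group, and let $S$ be a set of compact objects of $\calB_G$.
\begin{enumerate}
\item A compact object $Y$ becomes dualizable in $\D_S\calB_G$ if and only if $\partial^H_KY\in J_S(K,H)$ for all $K\subseteq H$.
\item The functor $\calB_G\to G\Spt$ exhibits $G\Spt$ as $\D_S\calB_G$ if and only if $S$ separates subgroups.
\end{enumerate}
\end{thm}
\begin{proof}
(1): The proof of Lemma \ref{lem:test} applies to $Z\mapsto(Z^H\to Z^K)$, and necessity follows as in Theorem \ref{thm:criterion}. For sufficiency, given a finite subset $S'\subseteq S$, consider the set of pairs with $\partial^H_KY\in J_{S'}(K,H)$. It is open by Lemma \ref{lem:constant}. As $S'$ varies, these sets form a directed cover of $\Pair(G)$, so one of them is the whole space. For this $S'$, choose $N$ such that $Y$ and the objects of $S'$ are inflated from compact objects of $\calB_{G/N}$. Every pair of subgroups of $G/N$ is the image of a pair in $G$. So $Y$ is dualizable in $\D_{S'}\calB_{G/N}$ by Theorem \ref{thm:criterion}, and hence in $\D_S\calB_G$.

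(2): Let $S_1$ be a set of representatives of all compact objects. Applying Corollary \ref{cor:main} to each $G/N$ and passing to the colimit gives $G\Spt\simeq\D_{S_1}\calB_G$. If $K\subsetneq H$, then $KN\ne HN$ for some $N$, because $K=\bigcap_NKN$. So $S_1$ separates subgroups by Lemma \ref{lem:reps}. By (1) and the proof of Corollary \ref{cor:compare}, $\D_S\calB_G\simeq\D_{S_1}\calB_G$ under $\calB_G$ exactly when $J_S=J_{S_1}$, that is, when $S$ separates subgroups.
\end{proof}

\subsection{Noncompact Lie groups}

Let $G$ be any Lie group, for instance an infinite discrete group, and let $\calB_G$ be as in Example \ref{eg:orbit}. An object is slicewise compact when its restriction to each compact subgroup is compact. Let $G\Spt$ be the $\infty$-category of proper genuine $G$-spectra of \cite{dhlps}. By \cite[Theorem 12.11]{lnp}, there is a symmetric monoidal equivalence
\begin{equation}\label{eq:lnp}
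G\Spt\simeq\varprojlim_{G/H\in\calO_G^\op}H\Spt,
\end{equation}
where the diagram is obtained from the diagram of pointed $H$-spaces by inverting representation spheres. The functor $\Sigma^\infty_G:\calB_G\to G\Spt$ is the limit of the functors $\Sigma^\infty_H$.

\begin{thm}\label{thm:proper}
Let $G$ be a Lie group, and let $S$ be a set of slicewise compact objects of $\calB_G$.
\begin{enumerate}
\item A slicewise compact object $Y$ becomes dualizable in $\D_S\calB_G$ if and only if $\partial^H_KY\in J_S(K,H)$ for all compact $K\subseteq H$.
\item The functor $\Sigma^\infty_G$ exhibits $G\Spt$ as $\D_S\calB_G$ if and only if $S$ separates compact subgroups.
\end{enumerate}
\end{thm}
\begin{proof}
Part (1) is a case of Theorem \ref{thm:criterion}.

For (2), put $\calD=\D_S\calB_G$, and suppose first that $S$ separates compact subgroups. Let $t=G/H$. The pushout $\calD_t$ has the universal property of $\D_{t^*S}\calB_H$. So does $H\Spt$, by Corollary \ref{cor:main}. Both maps
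\[ \calD_t\to\calD_t\otimes_{\calB_t}H\Spt\leftarrow H\Spt \]
are therefore equivalences, since each adjoins duals to objects which are already dualizable. These maps are natural in $t$ and lie under $\calB_t$. Taking limits, Lemma \ref{lem:base}(3) and \eqref{eq:lnp} give $\calD\simeq G\Spt$ under $\calB_G$.

For the converse we cannot use \eqref{eq:orbit}, because orbits need not be slicewise compact. Suppose that $G\Spt\simeq\calD$ under $\calB_G$, but that $S$ fails to separate the compact subgroups $K\subsetneq H$. By Lemma \ref{lem:arrow}, the functor $Z\mapsto(Z^H_\Q\to Z^K_\Q)$ extends to a morphism $G\Spt\to\Fun(\Delta^1,\Spt_\Q)$ of $\SMP$. Extensions along $\calB_G\to\calD$ are unique, so its source and target are the rationalized geometric fixed point functors. We obtain a natural transformation
\[ \alpha:\Phi^H_\Q\to\Phi^K_\Q \]
which on suspension spectra is induced by the inclusion of fixed sets.

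Apply Lemma \ref{lem:reps} to the group $H$, discard the trivial summand, and take a multiple. This gives an $H$-representation $V$ with $V^H=0$ and $r=\dim V^K>\dim G$. Let $M=G/H$, and let $\xi$ be the vector bundle $G\times_HV\to M$. Inducing up the dual $S^{-V}\to S^0$ of the inclusion $S^0\to S^V$ gives a map of proper $G$-spectra
\[ u:M^{-\xi}=G_+\wedge_HS^{-V}\to\Sigma^\infty_GM_+. \]
For compact $L$, the map $\Phi^Lu$ is the corresponding map of Thom spectra $(M^L)^{-\xi^L}\to\Sigma^\infty_+M^L$.

If $gH\in M^H$, then $g^{-1}Hg\subseteq H$, and equality holds because $H$ is a compact Lie group. So $\xi^H=0$, and $\Phi^Hu$ is an equivalence. By the naturality of $\alpha$ with respect to $u$, the class in $H_0(M^K;\Q)$ of the identity coset lies in the image of $\Phi^Ku$. Let $C$ be the component of $M^K$ containing this coset. It is a manifold of dimension less than $r$, and $\xi^K$ has rank $r$ over it. The Thom isomorphism, with coefficients twisted by the orientation character $w$ of $\xi^K$, gives
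\[ H_0(C^{-\xi^K};\Q)\cong H_r(C;\Q^w)=0. \]
Since $\Phi^Ku$ respects the decomposition of $M^K$ into components, the class of a point of $C$ cannot be in its image. This is a contradiction.
\end{proof}

\begin{eg}
Suppose that $G$ has a finite-dimensional real representation $V$ which is faithful on every compact subgroup. This holds for $\mathrm{GL}_n(\mathbb R)$, for $\mathrm{SL}_n(\mathbb Z)$, and for any linear group with the discrete topology. The spheres $S^{V^{\otimes m}}$ define slicewise compact objects of $\calB_G$. Every irreducible representation of a compact subgroup occurs in some $V^{\otimes m}$, so these spheres separate compact subgroups by Lemma \ref{lem:reps}. Hence proper $G$-spectra are obtained from $\calB_G$ by freely adjoining duals to these spheres, or equally to all slicewise compact objects.
\end{eg}

\begin{eg}
Let $H=S^1\times S^1$, and let $G=H\rtimes\mathbb Z$, with the generator acting by $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. A circle subgroup $K\subset H$ has infinitely many conjugates $K_i\subset H$ in $G$, and a proper subgroup of $H$ contains at most one of them. So $\partial^H_{K_i}Z=0$ for all but finitely many $i$ when $Z$ is an $H$-orbit, and hence whenever $Z\in\calB_H$ is compact. If $X\in\calB_G$ is slicewise compact, then all the spectra $\partial^H_{K_i}X$ are equivalent by conjugation, so $\partial^H_KX=0$. For this group, therefore, proper $G$-spectra are not obtained by adjoining duals to any set of slicewise compact objects.
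\end{eg}

\end{document}
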